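# Periodic and Chaotic Solutions of a System of Complex ODEs: All Higher Periods Occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calogero and Sommacal studied the *real*-time evolution of the system
$$\ddot z_n+z_n=\sum_{m\ne n}g_{nm}(z_n-z_m)^{-3},\qquad n=1,\dots,N,$$
with *complex* coordinates and coupling constants. They found numerically solutions whose periods are multiples of $2\pi$, and others that look chaotic. We prove the following alternative for every $N$ and all symmetric couplings. Either the system splits into independent Calogero systems with equal couplings, and all its nonsingular solutions have a common period, or *every* multiple of $2\pi$ is the least period on an open set of initial data of infinite measure. In the second case a *positive fraction* of the ball of large radius $R$ in phase space consists of periodic solutions with least period of order $R^8$. For $N=3$ we also prove that, in the second case, the *chaotic* solutions have positive measure and almost every solution is periodic or chaotic.

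## 1 Introduction

The papers [1, 2] deal with the Newtonian equations
$$\ddot z_n+z_n=\sum_{m\ne n}g_{nm}(z_n-z_m)^{-3},\qquad n=1,\dots,N,\tag{1.1}$$
whose Hamiltonian is
$$H=\frac12\sum_n(p_n^2+z_n^2)+\frac14\sum_{n\ne m}g_{nm}(z_n-z_m)^{-2},\qquad g_{nm}=g_{mn}.\tag{1.2}$$
Time is real, while coordinates and couplings are complex. Terms with $g_{nm}=0$ are omitted. A solution is *nonsingular* if it exists for all real $t$. Phase space is the space $\mathbb C^{2N}$ of initial data, with Lebesgue measure.

We call the couplings *of Calogero type* if the particles fall into groups, possibly of one particle, such that different groups do not interact and all pairs within a group have the same nonzero coupling. The coordinates in each group are then the eigenvalues of a matrix $Z_0\cos t+Z_1\sin t$ with constant $Z_0,Z_1$ [3, 4]. After a time $\pi$ they are permuted and change sign, so every nonsingular solution has the period $2\pi N!$.

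For arbitrary couplings, Calogero [1] proved that there is an open set of infinite measure of solutions with period $2\pi$. Calogero and Sommacal [2] explained how square-root branch points in complex time could produce higher periods and chaos. Their evidence that this happens is numerical, with $N=3,4$ and periods up to $17\cdot2\pi$. They also asked whether a set of positive measure can consist of solutions that are neither periodic nor chaotic.

Later work turned to other models. The many-rotator problem was explored numerically in [5]. For a solvable first-order three-body model, arbitrarily high periods and aperiodic motions were obtained from the explicit solution [6, 7]. Circular motion on hyperelliptic curves was studied in [8, 9], where the existence of aperiodic orbits is the subject of conjectures. We know of no proof of either phenomenon for (1.1).

Define the *index* of a solution as the least positive integer $P$, if there is one, such that
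$$z(t+P\pi)=(-1)^Pz(t).\tag{1.3}$$
This is the number of sheets $B+1$ of [2]. The centre of mass is a harmonic oscillator. Unless it vanishes identically, every period of $z$ is therefore a multiple of $2\pi$, and the least period is $P\pi$ for even $P$ and $2P\pi$ for odd $P$.

**Theorem 1.** *Suppose the couplings are not of Calogero type. For every $P\ge1$ there is an open set of initial data, of infinite measure, all of whose solutions are nonsingular and have index $P$. In particular, every positive multiple of $2\pi$ is the least period on such a set.*

Thus the least periods are bounded *if and only if* the couplings are of Calogero type. Long periods are also common.

**Theorem 2.** *Suppose the couplings are not of Calogero type. There are a nonempty bounded open set $U\subset\mathbb C^{2N}$ and constants $c,C>0$ with the following property. For all large $R$, almost every solution with initial data in $RU$ is nonsingular and periodic, with least period between $cR^8$ and $CR^8$.*

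For $N=3$ the quantity $Q=\frac13\sum_{n<m}(z_n-z_m)^2$ evolves according to
$$Q(t)=E+ae^{2it}+be^{-2it},\tag{1.4}$$
where the constants $E,a,b$ are fixed by the initial data [2]. We call a nonsingular solution *chaotic* if it is not periodic and has these three properties:

1. Its coordinates are bounded.
2. It has arbitrarily close encounters: $\liminf_{t\to\infty}\min_{g_{nm}\ne0}|z_n-z_m|=0$.
3. There is $\varepsilon_0>0$ such that initial data arbitrarily near its own, with the same $E,a,b$ and the same centre-of-mass motion, yield nonsingular solutions $\tilde z$ with $|\tilde z(t)-z(t)|\ge\varepsilon_0$ at some $t>0$.

**Theorem 3.** *Let $N=3$ and suppose the couplings are not of Calogero type. For almost every $(E,a,b)\in\mathbb C^3$ the following holds on the corresponding level set.*

*(i) Almost every solution is nonsingular, and every nonsingular solution is periodic or chaotic.*

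*(ii) If the ellipse (1.4) does not surround the origin, for instance if $|E|>|a|+|b|$, the chaotic solutions have positive measure.*

*Consequently the chaotic solutions have infinite measure in phase space, and the solutions that are neither periodic nor chaotic have measure zero.*

Section 2 recalls the trick of [1, 2]. Section 3 describes the Riemann surface of a solution near a two-body collision. Theorems 1 and 2 are proved in Section 4, and Theorem 3 in Section 5. Section 6 states what remains open. Two computations are placed in the appendices.

## 2 The trick

We use the change of variables of [1, 2] with three free parameters $\tau_c\in\mathbb C$, $\lambda\ne0$ and $\mu>0$:
$$\tau=\tau_c+\frac{\lambda^2e^{2it}}{2i},\qquad \zeta_n(\tau)=\mu^{1/2}\lambda e^{it}z_n(t).\tag{2.1}$$
It turns (1.1) into
$$\zeta_n''=\mu^2\sum_{m\ne n}g_{nm}(\zeta_n-\zeta_m)^{-3}.\tag{2.2}$$
As $t$ increases by $\pi$, the point $\tau$ goes once around the boundary of a disk $D$. Any disk and any starting point on its boundary can be obtained in this way. So we may choose a solution of (2.2) first and the disk afterwards. The index is the least $P$ for which $\zeta(\tau(t))$ has period $P\pi$.

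Suppose that $g_{nm}\ne0$ implies $g_{nk}=g_{mk}$ for all $k\ne n,m$. If $g_{nm}$ and $g_{mk}$ are nonzero and $n\ne k$, applying this to both pairs gives $g_{nm}=g_{nk}=g_{mk}$. The couplings are then of Calogero type.

In every other case we can relabel the particles so that $g_{12}\neq0$ and $g_{13}\ne g_{23}$. Multiplying all coordinates by a constant multiplies all couplings by its fourth power. We may therefore assume from now on that
$$g_{12}=-\tfrac12,\qquad g_{13}\ne g_{23}.\tag{2.3}$$

## 3 The analytic structure of the solutions of (2.2)

We take $\mu$ small and let particles 1 and 2 collide while the others keep away. Put $x=\zeta_1-\zeta_2$ and
$$\eta=(\eta_0,\eta_3,\dots,\eta_N)=\bigl(\tfrac12(\zeta_1+\zeta_2),\zeta_3,\dots,\zeta_N\bigr).$$
Then (2.2) reads
$$x''=-\mu^2x^{-3}+\mu^2f(\eta,x),\qquad \eta''=\mu^2G(\eta,x).\tag{3.1}$$
The functions $f$ and $G$ are holomorphic near $x=0$ when the components of $\eta$ are distinct, and
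$$f(\eta,0)=\sum_{k\ge3}(g_{1k}-g_{2k})(\eta_0-\eta_k)^{-3}.\tag{3.2}$$
By (2.3), this homogeneous function of degree $-3$ is not identically zero. Hence, for any $d\ne0$, there is a vector $A_0$ with distinct components such that $3\pi i f(A_0,0)=d$.

We remove the collision singularity by a variant of Sundman's change of time [10]. Define $\kappa$ and $\varphi$ by
$$\kappa^2=x'^2-\mu^2x^{-2},\qquad w:=xx'=\mu\cosh\varphi,\qquad v:=\kappa x=\mu\sinh\varphi.$$
These equations are compatible because $w^2-v^2=\mu^2$. Set also
$$T=\tau-w/\kappa^2,\qquad A=\eta-\tau\eta',\qquad B=\eta',\qquad \Delta=\kappa^2+\mu^2xf.$$
From (3.1) we get $\kappa\kappa'=\mu^2fx'$ and $w'=\Delta$. Since $dw=v\,d\varphi$, it follows that
$$\frac{d\tau}{d\varphi}=\frac{\mu\sinh\varphi}{\Delta},\tag{3.3}$$
and that $y=(T,\kappa,A,B)$ satisfies
$$\frac{dT}{d\varphi}=\frac{\mu^2f\,(2w^2-v^2)}{\kappa^3\Delta},\quad
\frac{d\kappa}{d\varphi}=\frac{\mu^2fw}{\Delta},\quad
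\frac{dA}{d\varphi}=-\frac{\mu^2\tau Gv}{\Delta},\quad
\frac{dB}{d\varphi}=\frac{\mu^2Gv}{\Delta}.\tag{3.4}$$
On the right-hand sides,
$$x=v/\kappa,\qquad \tau=T+\mu\kappa^{-2}\cosh\varphi,\qquad \eta=A+B\tau.\tag{3.5}$$
Where $x$ and $\kappa$ are nonzero, $(\tau,\zeta,\zeta')\mapsto(\varphi,y)$ is a local change of coordinates, so (3.4) is equivalent to (2.2).

Let $y_0=(0,1,A_0,0)$. Choose $r<1/3$ so small that the right-hand sides of (3.4) are holomorphic, $\Delta\ne0$, and no pair other than $1,2$ collides, when $|y-y_0|$, $|v|$, $|w|$ and $\mu$ are below $3r$. Define $L>0$ by $\mu\cosh L=r$, and let $S$ be the strip $|\operatorname{Re}\varphi|\le L$.

By (3.3), the critical points of $\tau(\varphi)$ in $S$ are exactly the points $i\pi j$, $j\in\mathbb Z$, and they are simple. They are the square-root branch points of [2]. The next lemma, proved in Appendix A, shows that their positions drift slowly from sheet to sheet.

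**Lemma 1.** *Let $\mu$ be small, $\varphi_0\in S$ and $|y(\varphi_0)-y_0|<r$. The following estimates are uniform.*

*(a) The solution continues along the whole horizontal segment of $S$ through $\varphi_0$, and varies there by $O(\mu^2)$.*

*(b) If $\operatorname{Re}\varphi_0=0$, it continues along the segment joining $\varphi_0\pm2\pi i$, varies there by $O(\mu^3)$, and*
$$y(\varphi_0\pm2\pi i)=y(\varphi_0)\pm\mu^4X(y(\varphi_0))+O(\mu^5).\tag{3.6}$$
*Here $X$ is a holomorphic vector field, independent of $\mu$ and $\varphi_0$, whose $T$-component at $y_0$ equals $d$.*

Continuing first along the imaginary axis and then horizontally, we obtain holomorphic solutions on rectangles in $S$. The following lemma turns these into exactly periodic motions.

**Lemma 2.** *Let $y(\varphi)$ be a holomorphic solution near a closed rectangle $\mathcal R\subset S$, with $|y-y_0|<2r$. Let $D$ be an open disk such that $\tau(\partial\mathcal R)$ misses $\overline D$ and no critical value of $\tau$ lies on $\partial D$. Let $W$ be a component of $\tau^{-1}(D)$ in $\mathcal R$, containing $n$ critical points.*

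*Then $\tau:W\to D$ has degree $n+1$, and $\partial W$ yields, via (2.1), a nonsingular solution of (1.1) with index $n+1$. All solutions with sufficiently close initial data are nonsingular and have the same index.*

*Proof.* The map $\tau:W\to D$ is proper, and $W$ is simply connected by the maximum principle. By the Riemann–Hurwitz formula the degree is $P=n+1$. The boundary $\partial W$ is a smooth Jordan curve covering $\partial D$ exactly $P$ times, and $x\ne0$ on it. Hence the lift $\varphi(t)$ of $\tau(t)$ has least period $P\pi$, and the solution is nonsingular and satisfies (1.3).

Suppose $\zeta(\tau(t))$ has period $P'\pi$. Then so do $\zeta'$ and $\kappa^2$. So does $\kappa$, which stays near 1, and so does $\mu e^{\varphi}=w+v$. Therefore $\varphi(t+P'\pi)-\varphi(t)$ is constant. This constant is zero because $\varphi(t)$ is bounded, so $P$ divides $P'$.

Nearby initial data give a solution of (3.4) that is uniformly close to $y$ on $\mathcal R$, and the hypotheses persist. Since $d\tau/d\varphi\ne0$ on $\partial W$, the new starting point lies on a Jordan curve near $\partial W$ that covers $\partial D$ exactly $P$ times. The same argument applies to it. ∎

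## 4 Periodicity of the solutions of the system of ODEs (1.1): higher periods

### Proof of Theorem 1

Fix $P$ and take the solution of (3.4) with $y(0)=y_0$. By Lemma 1, as $\mu\to0$,
$$h(\varphi):=\tau(\varphi)/\mu=T/\mu+\kappa^{-2}\cosh\varphi\ \longrightarrow\ \cosh\varphi$$
uniformly on compact sets. The critical values $h_j=h(i\pi j)$ tend to $(-1)^j$. By (3.6), for $j$ in a bounded range,
$$h_{j+2}-h_j=d\mu^3+O(\mu^4).\tag{4.1}$$
We construct a disk $D_*$ that contains $h_1,\dots,h_{P-1}$, while $h_0$ and $h_P$ lie outside its closure.

*Odd $P$.* Choose $d=-1$. Let $D_*$ have as a diameter the segment from $h_0-\mu^3/2$ to $h_P+\mu^3/2$. This disk tends to the unit disk. By (4.1), the values $h_2,h_4,\dots,h_{P-1}$ lie inside it near $1$, and $h_1,h_3,\dots,h_{P-2}$ lie inside it near $-1$. The values $h_0$ and $h_P$ lie outside its closure.

*Even $P=2m$.* Choose $d=i$. The increment $V=y(2\pi i)-y(0)$ is a holomorphic function of $y(0)$, of size $O(\mu^4)$ for $|y(0)-y_0|<r$. By Cauchy's estimate its derivative near $y_0$ is also $O(\mu^4)$. Since (3.4) is $2\pi i$-periodic in $\varphi$, we get $y(2\pi ik)=y_0+kV(y_0)+O(\mu^8)$ for $0\le k\le m$. Hence
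$$h_{2k}=1+k\delta+O(\mu^7),\qquad \delta=i\mu^3+O(\mu^4),$$
with $\delta$ independent of $k$.

Give $D_*$ the centre $c_*=1+m\delta/2+2i\delta/|\delta|$ and the squared radius $4+(m^2/4-1/2)|\delta|^2$. This disk tends to $|h+1|<2$, so it contains the $h_j$ with $j$ odd. Moreover
$$|h_{2k}-c_*|^2=4+(k-m/2)^2|\delta|^2+O(\mu^7),$$
and $|\delta|^2\sim\mu^6$. Thus $h_{2k}$ is outside $\overline{D_*}$ for $k=0,m$ and inside $D_*$ for $0<k<m$.

*The rectangle.* In both cases let $c_*$ be the centre of $D_*$, and take
$$\mathcal R=\{|\operatorname{Re}\varphi|\le2,\ 0\le\operatorname{Im}\varphi\le P\pi\}.$$
On the vertical sides $|h|\ge\sinh2-o(1)>3.5$, whereas $|h|\le3+o(1)$ on $D_*$.

For the horizontal sides let $j\in\{0,P\}$. The function $h-h_j$ has a double zero at $i\pi j$, so
$$h(i\pi j+\xi)-h_j=(-1)^j(\cosh\xi-1)(1+o(1))$$
uniformly for $-2\le\xi\le2$. Also $(-1)^j(h_j-c_*)$ has a positive limit. Hence $|h-c_*|\ge|h_j-c_*|$ on these sides. It follows that $h(\partial\mathcal R)$ misses $\overline{D_*}$, and Lemma 2 applies with $D=\mu D_*$.

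*The index.* The disk $D_*$ contains $0$. The function $\cosh\varphi$ has $P$ zeros in $\mathcal R$ and none on its boundary, so by Hurwitz's theorem $h$ also has $P$ zeros there. The degrees of the components of $h^{-1}(D_*)$ therefore add up to $P$. These components contain $P-1$ critical points in all, and each degree exceeds the corresponding number of critical points by one. So there is exactly one component, of degree $P$.

Lemma 2 now gives an open set of solutions of index $P$. Adding the same solution of $\ddot z+z=0$ to all coordinates preserves (1.1) and the index, so this set can be enlarged to have infinite measure. Removing the closed null set on which the centre of mass vanishes identically gives the statement on least periods. ∎

### Proof of Theorem 2

Choose $d=1$. We fix a small $\ell<r/20$ and then let $\mu\to0$. Put
$$D=\{|\tau|<\ell\},\qquad K=\lfloor3\ell\mu^{-4}\rfloor,$$
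and consider any solution with $|y(0)-y_0|<\ell/50$.

Iterating (3.6), we find that $y(2\pi ik)=y_0+O(\ell)$ for $|k|\le K+1$, and that
$$T(2\pi ik)=T(0)+k\mu^4\bigl(1+O(\ell)+O(\mu)\bigr).$$
By Lemma 1 the solution extends to
$$\mathcal R=\{|\operatorname{Re}\varphi|\le L,\ -(2K+1)\pi\le\operatorname{Im}\varphi\le2K\pi\}.$$
If $\ell$ and then $\mu$ are small enough, throughout $\mathcal R$ we have
$$\Bigl|T-\frac{\mu^4}{2\pi}\operatorname{Im}\varphi\Bigr|\le\frac{\ell}{10},\qquad|\kappa^{-2}-1|\le\frac1{10}.\tag{4.2}$$

Recall that $\tau=T+w/\kappa^2$. On the top side $w>0$, so $\operatorname{Re}\tau>2\ell$. On the bottom side $w<0$, so $\operatorname{Re}\tau<-2\ell$. On the vertical sides $|w|\ge r/2$, so $|\tau|\ge0.45r-4\ell>\ell$. Thus $\tau(\partial\mathcal R)$ misses $\overline D$.

By (4.2), the segment $\operatorname{Re}\varphi=0$, $|\operatorname{Im}\varphi|\le\pi\ell\mu^{-4}$ is mapped into $D$. Let $W$ be the component of $\tau^{-1}(D)$ that contains it. The segment carries at least $2\ell\mu^{-4}-1$ critical points, and $\mathcal R$ carries $4K+2$. If no critical value lies on $\partial D$, Lemma 2 shows that $\partial W$ gives a solution whose index satisfies
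$$2\ell\mu^{-4}\le P\le13\ell\mu^{-4}.\tag{4.3}$$

It remains to find a set of initial data, independent of $\mu$, that lead to such curves. Prescribe $(x,x',\eta,\eta')$ at $\tau=\ell$ in a small fixed ball $U_0$ around $(\ell,1,A_0,0)$. For small $\mu$ the corresponding $y$ is within $\ell/100$ of $y_0$. The point $\varphi_0=\log((w+v)/\mu)$ satisfies $0<\operatorname{Re}\varphi_0<L$ and $|\operatorname{Im}\varphi_0|<1$. Lemma 1 then gives $|y(0)-y_0|<\ell/50$, so the preceding discussion applies.

Follow the horizontal segment from $i\operatorname{Im}\varphi_0$ to $\varphi_0$. Along it $|w|$ increases and $|T|<\ell/50$. While $|w|\le\ell/2$ we have $|\tau|<\ell$. Once $|w|\ge\ell/2$, both $\tau/w$ and $w^{-1}d\tau/d\varphi$ are within $1/4$ of $1$, so $|\tau|$ increases strictly until it reaches $\ell$ at $\varphi_0$. Hence $\varphi_0\in\partial W$.

Each critical value $\tau(i\pi j)$ is a holomorphic function on $U_0$. It is not constant, because translating the solution in $\tau$ translates it too. So the data for which some critical value lies on $\partial D$ form a null set. So do the data with identically vanishing centre of mass.

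Finally, by (2.1), the initial data of (1.1) that correspond to $U_0$ form the set $RU$, where $R=\mu^{-1/2}$ and $U$ is a fixed invertible linear image of $U_0$. Since $\mu^{-4}=R^8$, the theorem follows from (4.3). ∎

## 5 Periodicity of the solutions of the system of ODEs (1.1): chaotic motions of three bodies

### Reduction to a flat surface

Let $N=3$. We separate the centre of mass and use the polar Jacobi coordinates of [2, 11]:
$$z_1-z_2=\sqrt2\rho\sin\theta,\quad z_2-z_3=\sqrt2\rho\sin(\theta+\tfrac{2\pi}3),\quad z_3-z_1=\sqrt2\rho\sin(\theta-\tfrac{2\pi}3).$$
Then $Q=\rho^2$, and the potential is $u(\theta)/(2\rho^2)$ with
$$2u(\theta)=\frac{g_{12}}{\sin^2\theta}+\frac{g_{23}}{\sin^2(\theta+2\pi/3)}+\frac{g_{31}}{\sin^2(\theta-2\pi/3)}.$$
The quantities $J=\rho^4\dot\theta^2+u(\theta)$ and $E=\frac12(\dot\rho^2+\rho^2+J\rho^{-2})$ are conserved. This gives $\ddot Q+4Q=4E$, hence (1.4), with $J=E^2-4ab$.

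Discarding a null set of triples $(E,a,b)$, we assume that $abJ\ne0$, that $J$ is not a critical value of $u$, and that $Q(t)\ne0$ for real $t$. Put
$$s(t)=\sqrt J\int_0^t\frac{dt'}{Q(t')}.$$
With $q=e^{2it}$ we have $dt/Q=dq/[2i(aq^2+Eq+b)]$. The residue theorem shows that, for a suitable sign of $\sqrt J$,
$$s(t+\pi)=s(t)+\sigma\pi,\qquad\sigma\in\{0,1\}.\tag{5.1}$$
Here $\sigma=1$ exactly when one root of $aq^2+Eq+b$ lies in the unit disk and the other does not. This is the case in which the ellipse (1.4) does not surround the origin.

Let $Y=\rho^2\dot\theta/\sqrt J$. The angular equations become
$$Y^2=1-u(\theta)/J,\qquad d\theta/ds=Y,\qquad dY/ds=-u'(\theta)/(2J).\tag{5.2}$$
The function $u$ is rational in $e^{2i\theta}$ and vanishes at $e^{2i\theta}=0,\infty$. It has one double pole $\theta_j\in(\pi/3)\mathbb Z$, modulo $\pi$, for each interacting pair. We take $\theta_1=0$.

The first equation in (5.2) defines a compact Riemann surface $\Sigma$, a double cover of the $e^{2i\theta}$-sphere. On it the differential $\omega=d\theta/Y$ has four simple poles, over $0$ and $\infty$, with periods $\pm\pi$. Its only zeros are simple and lie over the $\theta_j$; they are the two-body collisions. Let $\Sigma^\circ$ be $\Sigma$ with these zeros and poles removed.

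The local coordinate $\int\omega$ makes $\Sigma^\circ$ a flat surface, with area element $dA$. For small $e\in\mathbb C$ we write $p+e$ for the translate of $p$ by $e$. By (5.2), a solution is a path $p(t)$ with
$$\int_{p(0)}^{p(t)}\omega=s(t).$$
So the evolution is locally a translation. It is injective and preserves area.

The variables $(E,a,b,p(0))$ are local coordinates for the relative motion, and they determine it up to an overall sign. The poles of $\omega$ are at infinite distance, so a solution is singular only if it hits a zero. Such initial points fill countably many smooth arcs, which have zero area.

Let $M$ be the map $p(0)\mapsto p(\pi)$. Every period of $Q$ is a multiple of $\pi$, so a solution is periodic exactly when $p(0)$ is a periodic point of $M$.

A neighbourhood of each pole is a half-infinite cylinder on which translation by $\pi$ is the identity. By (5.1), $M$ is the identity outside a compact set free of poles. By injectivity, every nonperiodic orbit stays in that set. The coordinates of such a solution are therefore bounded, which is property 1.

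For a closed curve $\gamma$ avoiding the poles, put $\Pi_\gamma=\oint_\gamma\omega$. This is locally a holomorphic function of $J$. Call $J$ *generic* if every $\Pi_\gamma$ that is real at $J$ is constant near $J$. There are countably many homology classes, so almost every $J$ is generic, and we assume this from now on. Write $\gamma\cdot\delta$ for the intersection number. Appendix B proves the following.

**Lemma 3.** *There are closed curves $\delta_j$ on $\Sigma^\circ$, one for each interacting pair, such that:*

*(a) $\operatorname{Im}\Pi_{\delta_1}\ne0$;*

*(b) whenever $\Pi_\gamma$ is real, it belongs to $(\pi/3)\mathbb Z$, and $\sum_j(\gamma\cdot\delta_j)\operatorname{Im}\Pi_{\delta_j}=0$.*

### Nonperiodic solutions are chaotic

We first show that a nonperiodic, nonsingular orbit comes arbitrarily close to the zeros of $\omega$. A statement of this kind, for a different model, is Proposition 8 of [8].

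Suppose instead that the orbit of $p$ stays at distance at least $4\varepsilon$ from the zeros for $t\ge0$. For $|e|<4\varepsilon$ the orbit of $p+e$ is then $p(t)+e$. The iterates of an arbitrarily small disk around $p$ have equal areas and lie in a set of finite area, so two of them meet. By injectivity there are therefore returns
$$M^kp=p+e,\qquad k\ge1,\quad |e|<\varepsilon,$$
with $|e|$ as small as we like. None of these $e$ is zero, since $p$ is not periodic.

Let $\gamma_k$ be the path $p([0,k\pi])$, closed by the segment from $p+e$ to $p$. Then
$$\Pi_{\gamma_k}=k\sigma\pi-e.\tag{5.3}$$

Take two such returns $(k,e)$ and $(k',e')$. Translating the second path continuously by $e$ meets no zero. Hence $\gamma_k\gamma_{k'}$ is homotopic in $\Sigma^\circ$ to the path $p([0,(k+k')\pi])$, closed by the segment from $p+e+e'$ to $p$. This description is symmetric in the two returns, so the two loops commute.

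The fundamental group of the noncompact surface $\Sigma^\circ$ is free, and its abelian subgroups are cyclic. Thus all the $\gamma_k$ are powers of a single loop $\beta$. By (5.3), the group $\sigma\pi\mathbb Z+\Pi_\beta\mathbb Z$ contains arbitrarily small nonzero elements. So $\Pi_\beta/\pi$ is real and irrational, contradicting Lemma 3(b). This proves property 2.

We now prove property 3. Every disk around $p$ contains a point $p_*$ whose orbit hits a zero at a first time $t_*>0$. Otherwise the disk would be translated rigidly for all $t\geq0$, and $p(t)$ would stay away from the zeros.

Near each zero choose a coordinate $\chi$ with $\omega=d(\chi^2)$. The angle $\theta$ is also a coordinate there. The function $\dot s$ is continuous, periodic and nowhere zero. We can therefore fix $t_1>0$, independent of $t_*$, such that the arc $s(t)-s(t_*)$, $|t-t_*|\le t_1$, is a graph over its tangent at $t_*$ and stays within the range of these charts. For small $e$, the orbit of $p_*+e$ satisfies
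$$\chi^2=e+s(t)-s(t_*),\qquad|t-t_*|\le t_1.$$

The origin can be passed on either side, and both sides occur for nonsingular data with arbitrarily small $e$. As $e\to0$ from the two sides, $\chi(t_*+t_1)$ tends to the two opposite square roots of $s(t_*+t_1)-s(t_*)$.

The corresponding values of $\theta$ lie near the same pole of $u$ and differ by an amount bounded below independently of $t_*$. The value of $\rho$ is the same for both, and $|\rho|$ is bounded below. So the two limiting configurations are more than $2\varepsilon_0$ apart, where $\varepsilon_0>0$ depends only on the couplings and on $E,a,b$. One of them is more than $\varepsilon_0$ away from $z(t_*+t_1)$. This proves property 3 and completes the proof of part (i).

### Nonperiodic solutions have positive measure

Let $\sigma=1$. We construct a flux that vanishes on all periodic orbits but has nonzero total. It is a form of Schwartzman's asymptotic cycle [12]. Invariants of Sah–Arnoux–Fathi type play a comparable role for piecewise isometries [13].

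Let $\alpha_j$ be a real closed 1-form, compactly supported in $\Sigma^\circ$ and Poincaré dual to $\delta_j$. Thus $\oint_\gamma\alpha_j=\gamma\cdot\delta_j$ for closed curves $\gamma$. Also $\int_{\Sigma^\circ}\alpha_j\wedge\operatorname{Im}\omega=\pm\operatorname{Im}\Pi_{\delta_j}$, with a sign fixed by the orientation convention and hence the same for all $j$. Put
$$\alpha=\sum_j(\operatorname{Im}\Pi_{\delta_j})\,\alpha_j,\qquad F(p)=\int_{p([0,\pi])}\alpha.$$
The function $F$ is bounded and vanishes outside a set of finite area.

In flat coordinates, every point has velocity $\dot s(t)$ at time $t$. Write $\alpha(e)$ for the value of $\alpha$ on the constant vector $e$; it is real-linear in $e$. Area preservation and $s(\pi)=\pi$ give
$$\int F\,dA=\int_0^\pi\!dt\int\alpha(\dot s(t))\,dA=\pi\int\alpha\wedge\operatorname{Im}\omega=\pm\pi\sum_j(\operatorname{Im}\Pi_{\delta_j})^2.\tag{5.4}$$
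This is nonzero by Lemma 3(a).

Now let $p$ have least period $k$ under $M$. Its path is a closed curve $\gamma$ with real period $\Pi_\gamma=k\pi$. By Lemma 3(b),
$$\sum_{l=0}^{k-1}F(M^lp)=\oint_\gamma\alpha=0.$$
The set of all such $p$ is invariant and $M$ preserves area, so $F$ has integral zero over it. Summing over $k$, we see that $F$ has integral zero over the set of all periodic points.

By (5.4), the nonsingular, nonperiodic points therefore have positive area. They are chaotic by part (i), which proves part (ii). The statements about phase space follow from Fubini's theorem, the centre-of-mass data being arbitrary. This completes the proof of Theorem 3. ∎

## 6 Outlook

Theorems 1 and 2 establish the higher periods for every $N$ and for all couplings that permit unbounded periods. For $N=3$, Theorem 3 confirms the mechanism proposed in [2], in which the motion passes ever closer to branch points. It also excludes the alternative considered there, a set of positive measure of nonperiodic motions that are not chaotic. On each level set the evolution is locally a translation, so the chaos involves no local exponential divergence within that set.

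We have not proved that nonperiodic solutions have positive measure when four or more particles interact. The flux argument uses invariant surfaces of finite area, which come from the reduction of the three-body problem to quadratures. We also do not know whether, for $N=3$, the chaotic solutions occupy a fixed fraction of large balls, as the periodic solutions of Theorem 2 do.

## Appendix A: proof of Lemma 1

Write (3.4) as $dy/d\varphi=\mu^2\Phi(y,v,w,\mu^2)$. The function $\Phi$ is holomorphic and vanishes at $v=w=0$. Hence $|\Phi|\le C_0(|v|+|w|)$ when $|y-y_0|,|v|,|w|,\mu\le2r$.

On $S$ we have $|v|,|w|\le\mu\cosh(\operatorname{Re}\varphi)\le r$. The integral of $|v|+|w|$ over a horizontal segment is thus at most $4\mu\sinh L\le4r$. So $y$ varies along it by at most $4C_0r\mu^2$. For small $\mu$ it cannot leave the region $|y-y_0|<2r$, and (a) follows.

On the imaginary axis $|v|,|w|\le\mu$, so $y$ varies by $O(\mu^3)$ over a length $2\pi$. Let $\Phi_1$ and $\Phi_2$ be the parts of $\Phi(y,v,w,0)$ that are linear and quadratic in $(v,w)$. With $\hat y=y(\varphi_0)$, we obtain
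$$\frac{dy}{d\varphi}=\mu^3\Phi_1(\hat y;\sinh\varphi,\cosh\varphi)+\mu^4\Phi_2(\hat y;\sinh\varphi,\cosh\varphi)+O(\mu^5).$$
The first term integrates to zero over a period. This gives (3.6), with
$$X(y)=\int_0^{2\pi i}\Phi_2(y;\sinh\varphi,\cosh\varphi)\,d\varphi.$$
By (3.4), the $T$-component of $X$ is
$$\frac{f(A+BT,0)}{\kappa^5}\int_0^{2\pi i}(2\cosh^2\varphi-\sinh^2\varphi)\,d\varphi=\frac{3\pi i\,f(A+BT,0)}{\kappa^5}.$$
At $y_0$ this equals $d$. ∎

## Appendix B: the periods in the three-body case

We prove Lemma 3. Join the given $J$ to a large positive value by a path avoiding $0$ and the critical values of $u$. Transport along this path preserves intersection numbers and continues the periods analytically.

For large $|J|$, the part of $\Sigma$ away from the $\theta_j$ consists of two sheets, $Y\approx1$ and $Y\approx-1$. Let $\delta_j$ be a small fixed circle around $\theta_j$ on the first sheet. Transport it back to the given $J$, moving it off the zeros of $\omega$ if necessary.

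*Part (a).* Near $\theta=0$,
$$u=\frac{g_{12}}{2\theta^2}+u_0+\frac{4(g_{23}-g_{31})}{3\sqrt3}\,\theta+O(\theta^2).$$
Expand $\omega=\bigl(1+\frac{u}{2J}+\frac{3u^2}{8J^2}+\cdots\bigr)d\theta$ on $\delta_1$ and take residues. The result is
$$\Pi_{\delta_1}=\frac{\pi i}{\sqrt3}\,g_{12}(g_{23}-g_{31})\,J^{-2}+O(J^{-3}).\tag{B.1}$$
By (2.3) this is not constant. It is therefore not real at a generic $J$.

*Part (b).* If $\Pi_\gamma$ is real at the generic value $J$, it is constant, and it keeps that value under continuation.

Near $\theta_j$, use the local coordinate $\vartheta=u^{-1/2}$ and put $Z=\vartheta Y$. The surface and the differential take the form
$$\vartheta^2-Z^2=\frac1J,\qquad\omega=\frac{d\theta}{d\vartheta}\,\frac{\vartheta\,d\vartheta}{Z}.\tag{B.2}$$
So the two sheets are joined by one neck for each $j$. This neck has vanishing cycle $\delta_j$ and pinches to a node as $J\to\infty$.

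Represent $\gamma$ by fixed arcs and loops on the two sheets, together with passages through the necks. Take each passage along the real $\vartheta$-axis, in to the branch point $\vartheta=J^{-1/2}$ and out on the other sheet. By (B.2), the portion with $|\vartheta|<\varepsilon$ contributes $O(\varepsilon)$, uniformly for large positive $J$. Elsewhere $\omega\to\pm d\theta$.

As $J\to+\infty$, the period $\Pi_\gamma$ thus tends to a sum of integrals of $\pm d\theta$, taken over closed loops and over arcs joining points $\theta_j$. Each such integral lies in $(\pi/3)\mathbb Z$. Hence so does the constant $\Pi_\gamma$.

Finally, let $J$ go once around a large circle. The family is trivial outside the necks, and all necks have the form (B.2) with the same parameter $1/J$. The Picard–Lefschetz formula [14] states that the monodromy is then
$$\gamma\longmapsto\gamma\pm\sum_j(\gamma\cdot\delta_j)\,\delta_j,$$
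with one sign common to all $j$. This holds on the surface punctured at the poles of $\omega$, because the twists are supported in the necks.

A constant period is unchanged by this continuation, so $\sum_j(\gamma\cdot\delta_j)\Pi_{\delta_j}$ vanishes identically. Continuing back to the given $J$ and taking imaginary parts completes the proof. ∎
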